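# A cut-and-paste proof that GKAT with word hypotheses is decidable in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rot, Schmid and Wagemaker proved that equivalence of GKAT expressions under word hypotheses is decidable in nearly linear time. We give a direct proof, consisting of a short search procedure and one minimal-counterexample argument. It builds no automaton for the hypotheses and does not assume a decision procedure for GKAT. A further count improves the factor $(mk)^l$ in the running time to $m^l$, whose base is optimal under the Strong Exponential Time Hypothesis (SETH).

## 1. The theorem and previous work

Fix finite nonempty sets $T$ of primitive tests and $\Sigma$ of actions. A *test* is a Boolean formula over $T$. An *atom* is a truth assignment to $T$, and $\mathit{At}$ is the set of atoms. Put $m=|\mathit{At}|\ge2$ and $k=|\Sigma|$. As in [RSW], $m$ and $k$ are constants.

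A *guarded string* is a word $\beta_0p_1\beta_1\cdots p_j\beta_j$ with $j\ge0$, atoms $\beta_i$ and actions $p_i$. An expression of Guarded Kleene Algebra with Tests (GKAT) is built from tests and actions by sequencing $ef$, conditionals $e+_bf$ and loops $e^{(b)}$. It denotes a set of guarded strings:

$$L(b)=\{\beta:\beta\models b\},\qquad L(p)=\{\beta p\gamma:\beta,\gamma\in\mathit{At}\},\qquad L(ef)=L(e)\diamond L(f),$$

$$L(e+_bf)=L(be)\cup L(\bar bf),\qquad L(e^{(b)})=\bigcup_{i\ge0}L\big((be)^i\,\bar b\big).$$

Here $K\diamond K'=\{u\beta v: u\beta\in K,\ \beta v\in K',\ \beta\in\mathit{At}\}$.

A *word hypothesis* of length $j\geq1$ is an equation

$$b_0p_1\cdots b_{j-1}p_j=b_0p_1\cdots b_{j-1}p_j\,c,$$

where the $b_i$ and $c$ are tests. It *forbids* the strings $\beta_0p_1\cdots p_j\beta_j$ with $\beta_i\models b_i$ for all $i<j$ and $\beta_j\not\models c$. (Hypotheses of length 0 have no effect on the semantics in [RSW]. Our proof also works if they are taken to forbid single atoms.)

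Given a set $H$ of word hypotheses, call a word *clean* if none of its factors, that is, contiguous subwords, is forbidden. Let $L_H(e)$ be the set of clean strings in $L(e)$. We write $\alpha$ for the inverse Ackermann function.

**Theorem 1.** *Let $H$ be a finite set of word hypotheses of length at most $l$, and let $n=|e|+|f|$. Whether $L_H(e)=L_H(f)$ is decidable in time $O((mk)^l\,n\,\alpha(n))$. The implied constant does not depend on $l$.*

**Cost model.** We use a unit-cost RAM. The analysis in [RSW] does not charge for reading $H$. It also treats as constant-time the check whether a guarded string with at most $l$ actions has a forbidden suffix (their predicate "locked"). We use the same convention. The answers to these checks can be tabulated from $H$ alone in time $O((mk)^l\|H\|)$, where $\|H\|$ is the total size of $H$, by comparing each hypothesis with the suffix of its own length.

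### Previous work

Smolka et al. [S+] decide GKAT equivalence without hypotheses in time $O(n\,\alpha(n))$. They compile expressions to automata, normalise the automata by removing transitions to dead states, and test bisimilarity by the method of Hopcroft and Karp [HK]. Zhang et al. [Z+] give on-the-fly and symbolic versions. In full Kleene algebra with tests, hypotheses of the form $r=0$ can be eliminated [C, KS]. These include word hypotheses, but equivalence in that setting is PSPACE-complete.

Theorem 1, with the slightly weaker bound $O((mk)^ln\,\alpha((mk)^ln))$, is the main result of Rot, Schmid and Wagemaker [RSW]. Theirs is the only proof we know. After compiling the expressions, it has four stages:

1. It defines inspection queues and a new automaton on pairs of a queue and a program state.
2. It determines the language of that automaton, using an induction on queue contents, an induction that lifts paths, and two inclusions.
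3. It invokes the equivalence algorithm of [S+].
4. It proves, in an appendix, that $\alpha$ preserves $O$-bounds.

### What is new

We replace stages 1–3 by a direct search for a string on which the two programs differ. Both programs read the same string, so its last $l$ steps need not be part of either program's state. They serve only to index a table of comparisons already made. Correctness follows by exchanging the prefix of a minimal counterexample.

The queue automaton and its correctness theorem are therefore not needed. Neither are normalisation, bisimulation, or any earlier equivalence algorithm. Stage 4 reduces to one inequality.

The ingredients are classical. Looking at the last $l$ steps is the idea behind the queues of [RSW], and fact (2) below is the defining feature of shifts of finite type [LM, §2.1]. Skipping pairs of states that are already connected is the idea of [HK], and our search can be viewed as their method on an implicit product. The simplification is that a single exchange argument justifies both the skipping and the treatment of the hypotheses.

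Sections 2 and 3 contain the whole proof. Section 4 gives the improved bound and its conditional optimality, which to our knowledge are new.

## 2. Two standard tools

Both tools are also used by [RSW], and neither concerns hypotheses or equivalence.

**Compilation** [S+, §4]. A *GKAT automaton* is a finite set $X$ with a map

$$\delta:X\times\mathit{At}\to\{\text{accept},\text{reject}\}\cup(\Sigma\times X).$$

The language $L(s)$ of a state $s$ contains $\beta$ iff $\delta(s,\beta)=\text{accept}$. It contains $\beta pz$ iff $\delta(s,\beta)=(p,s')$ for some $s'$ with $z\in L(s')$. From an expression $e$ one can compute, in time $O(|e|)$, an automaton with $O(|e|)$ states and a state whose language is $L(e)$.

**Union–find** [T; CLRS, Ch. 21]. A sequence of $q$ make-set, union and find operations on at most $N$ elements takes time $O(q\,\alpha(N))$.

Here $\alpha(N)=\min\{j\ge1:A_j(1)\ge N\}$, where $A_0(i)=i+1$ and $A_{j+1}(i)$ is obtained by applying $A_j$ to $i$ a total of $i+1$ times. For $j\ge1$ we have $A_{j+1}(1)=A_j(A_j(1))\ge 2A_j(1)$. So $\alpha(2N)\le\alpha(N)+1$, and constant factors inside $\alpha$ do not matter.

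## 3. Proof of Theorem 1

Compile $e$ and $f$. Let $X$ be the disjoint union of the two automata and a sink state $\bot$ that rejects every atom. Then $|X|=O(n)$, and there are states $x,y$ with $L(x)=L(e)$ and $L(y)=L(f)$.

A *step* is a word $\beta p$ with $\beta\in\mathit{At}$ and $p\in\Sigma$. Put $s\cdot\beta p=s'$ if $\delta(s,\beta)=(p,s')$, and $s\cdot\beta p=\bot$ otherwise. Extend this notation to sequences of steps. For every such sequence $w$ and every guarded string $z$,

$$wz\in L(s)\iff z\in L(s\cdot w).\tag{1}$$

The *window* $\tau(w)$ consists of the last $l$ steps of $w$, or all of $w$ if it is shorter. If $w$ is clean, then

$$wz\text{ is clean}\iff\tau(w)z\text{ is clean}.\tag{2}$$

Indeed, a forbidden factor of $wz$ must end in $z$. It has at most $l$ actions, so it lies within $\tau(w)z$.

**Algorithm.** For each window $u$, keep an undirected graph $G_u$ on the vertex set $X$, initially without edges. Call Visit on the empty word $\varepsilon$. If that call returns, answer "equivalent".

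```
Visit(w):
    if x·w and y·w are connected in G_τ(w): return
    add the edge {x·w, y·w} to G_τ(w)
    for each atom β such that wβ is clean:
        if exactly one of x·w, y·w accepts β: halt with "inequivalent"
        for each action p: Visit(wβp)
```

Call $w$ *visited* if Visit($w$) is called, and *expanded* if that call adds an edge. Forbidden strings end in atoms, so every visited word is clean.

**Running time.** Write a window as a base-$mk$ numeral preceded by the digit 1. This is an integer below $2(mk)^l$, and it can be updated in constant time when a step is appended.

Each $G_u$ is a forest, so it receives fewer than $|X|$ edges. Hence $O((mk)^ln)$ words are expanded, and each of them makes at most $mk$ calls.

A call needs only the triple $(x\cdot w,\ y\cdot w,\ \tau(w))$, because $w\beta$ is clean iff $\tau(w)\beta$ has no forbidden suffix. Store the components of each $G_u$ in its own union–find structure on $|X|$ elements. A call then does constant work and at most three union–find operations. The total time, including initialisation, is $O((mk)^ln\,\alpha(n))$.

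**Correctness.** A *counterexample* is a clean string that lies in exactly one of $L(x)$ and $L(y)$. One exists iff $L_H(e)\ne L_H(f)$. If the algorithm answers "inequivalent", then $w\beta$ is a counterexample by (1).

Suppose it answers "equivalent" although a counterexample exists. Consider all counterexamples written as $wz$, with $w$ visited and $z$ a guarded string. Taking $w=\varepsilon$ is always possible. Choose one with $z$ shortest.

At the end of the run, a path joins $x\cdot w$ to $y\cdot w$ in $G_{\tau(w)}$. By (1), $z$ lies in the language of exactly one end of this path. So $z$ lies in the language of exactly one end of some edge on the path. That edge is $\{x\cdot v,\ y\cdot v\}$ for an expanded word $v$ with $\tau(v)=\tau(w)$. By (2), applied to $w$ and then to $v$, the string $vz$ is clean. By (1), it is a counterexample.

If $z$ were a single atom, Visit($v$) would have halted with "inequivalent". So $z=\beta pz'$. Since $v\beta$ is clean, $v\beta p$ was visited. The counterexample $(v\beta p)z'$ now contradicts the choice of $z$. ∎

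## 4. The dependence on $l$

A GKAT state performs at most one action on each atom. The proof above did not need this fact, and using it removes $k$ from the exponential factor.

**Theorem 2.** *The same algorithm can be implemented in time $O(m^l\,n\,\alpha(n))$. If $H$ is given as a list and all work on it is charged, the time is $O(m^l\,n\,(\alpha(n)+\|H\|))$.*

*Proof.* Call a pair $(u,s)$ *used* if $s\ne\bot$ and $s$ is an end of an edge of $G_u$. A forest with at least one edge has more non-isolated vertices than edges, and at most one of these vertices is $\bot$. So the number of expanded words is at most the number of used pairs.

If $(u,s)$ is used, then $s$ is reached by a word ending in $u$. Thus $s=r\cdot u$ for some state $r$. Since $s\neq\bot$, the state $r$ and the atoms of $u$ determine the actions of $u$ one after another, and hence determine $(u,s)$. The number of used pairs is therefore at most

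$$|X|\,(1+m+\dots+m^l)\le2m^l|X|.$$

So there are $O(m^ln)$ calls.

Create each union–find element only when it is first accessed. This is possible because an array can be initialised implicitly in constant time, with constant overhead per access [AHU, Exercise 2.12]. The first bound follows. For the second, perform each suffix check directly against $H$ in time $O(\|H\|)$. ∎

SETH [IP] implies that, for every $\lambda<2$, satisfiability of CNF formulas in $v$ variables cannot be decided in time $\lambda^v$ times a polynomial in the formula size.

**Proposition 3.** *Assume SETH. For fixed $T$ and $\Sigma$ and any $1\le\mu<m$, no algorithm decides $L_H(e)=L_H(f)$ in time $\mu^l(n+\|H\|)^{O(1)}$.*

*Proof.* Let $t=|T|$, so that $m=2^t$, and fix $p\in\Sigma$. Given a CNF formula in $v$ variables, split the variables into $l=\lceil v/t\rceil$ blocks of size at most $t$. Identify each block with a subset of $T$. A string $\beta_0p\cdots p\beta_l\in L(p^l)$ then encodes an assignment, with $\beta_i$ assigning block $i$ for $0\le i<l$.

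For each clause, let $b_i$ be the test saying that all its literals in block $i$ are false. Add to $H$ the hypothesis

$$b_0p\cdots b_{l-1}p=b_0p\cdots b_{l-1}p\,0,$$

where $0$ is the false test. A string of $L(p^l)$ is clean iff its assignment falsifies no clause. Hence $L_H(p^l)=L_H(0)$ iff the formula is unsatisfiable.

The instance has polynomial size, and $\mu^l\le\mu\,(\mu^{1/t})^v$ with $\mu^{1/t}<2$. ∎

## Appendix: completeness for Hoare hypotheses

Independently of Theorem 1, [RSW] prove that if every hypothesis in $H$ has the form $bp=bpc$, then

$$\mathsf{GKAT}+H\vdash e=f\iff L_H(e)=L_H(f).$$

Here $\mathsf{GKAT}$ is the axiom system of [S+], including the uniqueness axiom. They reduce this to the case $H=\emptyset$, proved in [S+], by eliminating hypotheses one at a time and showing that the eliminations commute. We note that a single substitution suffices.

Identify each atom with the test that describes it. Let $c(\beta,p)$ be the conjunction of all $c$ such that some hypothesis $bp=bpc$ in $H$ has $\beta\models b$. Up to Boolean equivalence there are finitely many such $c$. List the atoms as $\beta_1,\dots,\beta_m$, and let $\theta$ replace each action $p$ by

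$$p\,c(\beta_1,p)+_{\beta_1}\big(\cdots(p\,c(\beta_m,p)+_{\beta_m}p)\cdots\big).$$

Multiplying the relevant hypotheses on the left by $\beta$ gives $\beta p=\beta p\,c(\beta,p)$. The axioms $g+_bh=bg+_bh$ and $g+_bg=g$ then give $\theta(p)=p$. Hence $\mathsf{GKAT}+H\vdash\theta(e)=e$ for every $e$.

By construction, $L(\theta(p))=L_H(p)$. Forbidden strings now contain just one action, so $u\beta v$ is clean iff both $u\beta$ and $\beta v$ are. Induction on $e$ gives $L(\theta(e))=L_H(e)$.

By [S+], therefore, $L_H(e)=L_H(f)$ iff $\mathsf{GKAT}\vdash\theta(e)=\theta(f)$. The latter implies $\mathsf{GKAT}+H\vdash e=f$.

Conversely, $\theta$ turns a derivation in $\mathsf{GKAT}+H$ into one in $\mathsf{GKAT}$. It maps each hypothesis to an equation that is valid for $L$, and so is derivable. It preserves instances of the axioms and rules, because their side conditions concern only tests and the single atoms in a language, which $\theta$ leaves unchanged. ∎
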